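# Lifting Finitely Summable Fredholm Modules over Solvable Groups

Claude

*Autonomous unpublished manuscript*

***Résumé*** – Soit $\Gamma$ un groupe virtuellement polycyclique, ou métabélien de type fini. Toute classe de K-homologie représentée par un module de Fredholm de sommabilité finie sur $\mathbb C\Gamma$ l'est aussi par un triplet spectral de sommabilité finie. Il en va de même pour le produit croisé d'un espace compact par un groupe à croissance polynomiale. Pour les réseaux des groupes de Lie complètement résolubles, nous déterminons rationnellement ces classes.

***Abstract*** – Let $\Gamma$ be virtually polycyclic, or finitely generated and metabelian. Every K-homology class represented by a finitely summable Fredholm module over $\mathbb C\Gamma$ is represented by a finitely summable spectral triple. The same holds for the crossed product of a compact space by a group of polynomial growth. For lattices in completely solvable Lie groups we determine these classes rationally.

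**Abridged Version**

Schrohe, Walze and Warzecha [16, Théorème 2] obtained the following finitely summable form of Connes' lifting theorem [2, IV.8].

**Theorem.** *If $\Gamma$ has polynomial growth $r$, every $p$-summable Fredholm module over $\mathbb C\Gamma$ is the sign of a spectral triple which is $q$-summable for $q>p+r+1$.*

For a solvable group of exponential growth this fails already for $F=1$ on $\ell^2(\Gamma)$, by Voiculescu's obstruction [18]. We show that for polycyclic and metabelian groups the obstruction belongs to the representation and not to the K-homology class. Once the representation may be changed, every finitely summable module lifts (Theorem 1).

For a lattice in a completely solvable group we also prove an alternative (Theorem 2). Either a multiple of a given class comes from a nilpotent quotient, or no representative of the class has commutators with singular values $o(1/\log j)$.

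The proof of Theorem 1 has three ingredients:

- a replacement of $F$ by a sequence of almost invariant operators of polynomially growing rank;
- a closing property, which moves such operators into representations of polynomial growth (Proposition 5);
- for polycyclic groups, an integrality argument combined with Liouville's inequality, which controls the central characters that occur (Lemma 8).

---

Let $\mathcal A$ be a dense unital $*$-subalgebra of a separable $C^*$-algebra $A$. Representations are unital representations of $A$, not necessarily faithful.

A Fredholm module is a representation with an operator $F=F^*=F^3$ which has finite-dimensional kernel and compact commutators with $A$. It is $p$-summable, $p\ge1$, if $[F,a]\in\mathcal L^p$ for $a\in\mathcal A$. A spectral triple $(\mathcal A,\mathcal H,D)$ is $q$-summable if $(D+i)^{-1}\in\mathcal L^q$. It is $(q,\infty)$-summable if the singular values satisfy $\mu_j((D+i)^{-1})=O(j^{-1/q})$.

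We treat both parities. In the even case the representations are graded and $F$, $D$ are odd. Any bounded self-adjoint Fredholm operator $T$ with compact commutators has a class $[T]\in K^*(A)$.

The sign of a $q$-summable spectral triple is a $q$-summable Fredholm module [16, Proposition 1]. The converse fails even at the level of classes. Hyperbolic groups [5] and Cuntz–Krieger algebras [6] provide finitely summable modules over $C^*$-algebras which, by [1], have no finitely summable spectral triple. For higher rank lattices there are obstructions already to the bounded problem [14].

Deeley, Goffeng and Lorenzo [4] recently represented all classes by finitely summable unbounded cycles for nilpotent groups acting on finite complexes. They show that their method requires polynomial growth, and they ask what can be said beyond it. Our main result goes beyond that range.

**1. Theorem.** *Let $\mathcal A\subset A$ be one of the following.*

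*(a) $\mathbb C\Gamma\subset C^*(\Gamma)$, where $\Gamma$ is virtually polycyclic.*

*(b) $\mathbb C\Gamma\subset C^*(\Gamma)$, where $\Gamma$ is finitely generated and has an abelian normal subgroup $N$ such that $Q=\Gamma/N$ has polynomial growth.*

*(c) $\mathcal B\rtimes_{\rm alg}Q\subset C(X)\rtimes Q$. Here $Q$ is finitely generated of polynomial growth, $X$ is any compact metrizable $Q$-space, and $\mathcal B\subset C(X)$ is a countably generated invariant dense unital $*$-subalgebra.*

*If $x\in K^*(A)$ is represented by a $p$-summable Fredholm module over $\mathcal A$, then it is represented by a $q$-summable spectral triple over $\mathcal A$ for some $q<\infty$.*

Thus bounded and unbounded finite summability are equivalent for these algebras. Case (b) contains all finitely generated metabelian groups. Case (c) makes no assumption on dimension or entropy.

Next let $G$ be a simply connected solvable Lie group which is completely solvable, that is, all eigenvalues of $\operatorname{ad}$ are real. Let $G/E$ be its largest nilpotent quotient and let $\Gamma$ be a lattice in $G$. We shall see that $Q=\Gamma/(\Gamma\cap E)$ is a lattice in $G/E$. Let $r$ be its degree of growth.

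**2. Theorem.** *Each $x\in K^*(C^*(\Gamma))$ satisfies exactly one of the following.*

*(i) A nonzero multiple of $x$ is pulled back from $Q$ and is represented by an $(r,\infty)$-summable spectral triple over $\mathbb C\Gamma$.*

*(ii) For every Fredholm module representing a nonzero multiple of $x$, there is $g\in\Gamma$ with $\limsup_j\mu_j([F,g])\log j>0$.*

*Case (ii) occurs if and only if $G$ is not nilpotent. If $G$ is nilpotent, every class has an $(r,\infty)$-summable spectral triple, and for $r>1$ some class has no $r$-summable Fredholm module.*

In both theorems $D$ comes from the following criterion.

**3. Proposition.** *Let $\Gamma$ be a group of unitaries, $T$ a bounded self-adjoint Fredholm operator, and $\Theta\ge1$ a self-adjoint operator with compact inverse, even in the graded case. Suppose that $T$ and all $g\in\Gamma$ preserve $\operatorname{Dom}\Theta$, and that $[\Theta,T]$, $[\Theta,g]$ and $[T,g]\Theta$ are bounded.*

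*Then $D=\frac12(T\Theta+\Theta T)$ is self-adjoint on $\operatorname{Dom}\Theta$, the operators $[D,g]$ and $\Theta(D+i)^{-1}$ are bounded, and $D$ represents $[T]$.*

*Proof.* The bounded operators which preserve $\operatorname{Dom}\Theta$ and have bounded commutator with $\Theta$ form an inverse-closed algebra. It contains $T^2+\Theta^{-1}$, which is positive, Fredholm and injective, hence invertible.

Since $D-T\Theta$ is bounded, $\xi\in\operatorname{Dom}D^*$ implies $T\xi\in\operatorname{Dom}\Theta$. Then $\xi=(T^2+\Theta^{-1})^{-1}(T^2\xi+\Theta^{-1}\xi)$ lies in $\operatorname{Dom}\Theta$. So $D$ is self-adjoint, and the boundedness assertions follow.

Put $F_D=D(1+D^2)^{-1/2}$. The commutator $[D,T]$ is bounded, hence so is $[(1+D^2)^{1/4},T]$. Moreover $DT-T\Theta T$ is bounded, so $\operatorname{Re}(DT)$ is bounded below. Multiplying on both sides by $(1+D^2)^{-1/4}$ gives $\operatorname{Re}(F_DT)\ge0$ modulo compact operators. The segment from $F_D$ to $T$ therefore consists of Fredholm operators. $\square$

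We now fix a $p$-summable module as in Theorem 1 and write $F_g=gFg^{-1}$. In cases (a) and (b), $|g|$ denotes the word length.

In case (c), choose self-adjoint generators $b_j$ of $\mathcal B$ of norm at most one and put $u_j=e^{ib_j}$. Let $N$ be the group generated by the translates of the $u_j$, and let $\Gamma=N\rtimes Q$. We use the word length in which the generators of $Q$ have weight one and $u_j$ has an integer weight at least $\max(j,\|[F,u_j]\|_p)$. By holomorphic functional calculus it suffices to obtain bounded commutators with $\Gamma$.

In all cases there are $O(R)$ generators of weight at most $R$, and
$$\|F_g-F\|_p\le C|g|.\tag{1}$$
The letters $C$ and $c$ denote positive constants which may change from line to line.

For any subgroup $N$, let $\tau(h)$ be a shortest element of the coset $h\in\Gamma/N$. Put
$$\kappa(g,h)=\tau(gh)^{-1}g\tau(h)\in N,\qquad\text{so that}\quad|\kappa(g,h)|\le2|g|+2|\tau(h)|.$$

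**4. Lemma.** *For each integer $R\ge1$ there is a finitely supported probability measure $\nu_R$ on $\Gamma$ such that*
$$\|g\nu_R-\nu_R\|_1\le C|g|/R,\qquad\operatorname{supp}\nu_R\subset\{|g|\le CR^C\}.\tag{2}$$
*The same holds for subgroups with the restricted length, and for their quotients with the quotient length.*

*Proof.* By Tessera [17], a polycyclic group has sets $\Omega_R$ in the ball of radius $R$ with $|s\Omega_R\triangle\Omega_R|\le C|\Omega_R|/R$ for all generators $s$. Averaging over a transversal gives case (a).

In cases (b) and (c), $Q$ is virtually polycyclic by Gromov's theorem, so it has such measures $\nu'_R$. Consider the polynomially many elements $k=\kappa(s,h)$, where $s$ is a generator of weight at most $R$ and $h\in\operatorname{supp}\nu_R'$. Let $\lambda$ be the convolution of the uniform measures on the lists $1,k,\dots,k^{R-1}$. Since $N$ is abelian, $\|k\lambda-\lambda\|_1\le2/R$ for each such $k$. Take $\nu_R=\sum_h\nu_R'(h)\tau(h)\lambda$.

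For a subgroup $N$, write $g=kt$ with $t$ a fixed shortest element of $Ng$. The map $g\mapsto k$ is $N$-equivariant and at most doubles lengths, so we push $\nu_R$ forward. For a quotient we push forward again. $\square$

From now on representations and operators depend on an integer $n\to\infty$, which is usually suppressed. Finitely many values of $n$ may be ignored, and estimates are uniform in any further index.

A quantity is *moderate* if it is $O(n^C)$, *small* if it is $O(n^{-c})$, and *very small* if it is $O(\exp(-n^c))$. We write $a\approx b$ if $\|a-b\|$ is small. Let $\rho,\sigma$ be unitary representations of a group with a length function, and let $v:\mathcal H_\rho\to\mathcal H_\sigma$ be bounded uniformly in $n$.

- The operator $v$ is *almost equivariant* if $\sup_{|g|\le n^c}\|\sigma(g)v-v\rho(g)\|$ is small for some $c$.
- A *density* is an almost equivariant operator $0\le a\le1$ on $\mathcal H_\rho$ with moderate trace.
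- The operator $v$ is *tame* if there is a self-adjoint $\Lambda\ge1$ on $\mathcal H_\sigma$ such that $\operatorname{Tr}\Lambda^{-1}$ is moderate and $\|\Lambda\sigma(g)v\|\le C(n+|g|)^C$ for all $g$. Tame vectors are defined in the same way.

The group has the *closing property* if, for every density $a$ in any $\rho$, there are $\sigma$ and a tame almost equivariant $v:\mathcal H_\rho\to\mathcal H_\sigma$ with $v^*v\approx a$. The hypothesis concerns only a ball of radius $n^c$, while tameness concerns the whole group.

**5. Proposition.** *In cases (a), (b) and (c), $\Gamma$ has the closing property. In case (c), if $\rho$ is a representation of $A$, then $\sigma$ can be taken to be one too.*

We first deduce Theorem 1 from this, using the next lemma.

**6. Lemma.** *Let $v$ be tame, for a group satisfying (2).*

*(i) For $R\ge n$ there is $0\le Y_R\le1$ with $\operatorname{Tr}Y_R\le CR^C$, $\|(1-Y_R)v\|\le1/R$ and $\|[Y_R,\sigma(g)]\|\le C|g|/R$.*

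*(ii) The subrepresentation generated by the range of $v$ carries a self-adjoint $\Delta\ge0$ with $\|\Delta v\|\le C$ and $\|[\Delta,\sigma(g)]\|\le C|g|$. Its spectral projection for $[0,t]$ has rank at most $C(n+t)^C$.*

*Proof.* Let $\Pi$ be the spectral projection of $\Lambda$ for $[1,M]$. Its rank is at most $M\operatorname{Tr}\Lambda^{-1}$. Put $Y_R=\sum_g\nu_R(g)\sigma(g)\Pi\sigma(g)^{-1}$. Since $\|(1-\Pi)\sigma(g)^{-1}v\|\le C(n+|g|)^C/M$, part (i) holds with $M=CR^C$.

For (ii), compress the $Y_R$ to the subrepresentation. Define
$$\Delta=\sum_{j\ge1}2^j(1-Y_{4^jn})$$
as a sum of quadratic forms. The series of commutators with $\sigma(g)$ converges in norm, and so does the series applied to $v$. Hence the form is densely defined and closed, and the two norm bounds hold. On the spectral subspace of $\Delta$ for $[0,2^{j-1}]$ the compression of $Y_{4^jn}$ is at least $1/2$. That subspace thus has dimension at most $2\operatorname{Tr}Y_{4^jn}$. $\square$

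*Proof of Theorem 1.* The first step adapts the passage from asymptotic to Fredholm representations of Manuilov and Mishchenko [12].

Put $F_0=F$ and $F_n=\sum_g\nu_n(g)F_g$ for $n$ a power of two, and interpolate affinely in between. By (1) and (2),
$$\|F_n-F\|_p\le Cn^C,\qquad\|F_{n+1}-F_n\|\le C/n,\qquad\|[F_n,g]\|\le C|g|/n.\tag{3}$$
Let $S$ be the shift $n\mapsto n+1$. On $\widehat{\mathcal H}=\bigoplus_{n\ge0}(\mathcal H\oplus\mathcal H)$ consider
$$\Phi=\bigoplus_n\begin{pmatrix}F_n&0\\0&-F_n\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
In the even case the second copy of $\mathcal H$ has the opposite grading.

Write $\equiv$ for equality modulo band matrices in $n$ whose blocks are compact and have small norm. Then $\Phi\Sigma\equiv-\Sigma\Phi$ and $[\Phi,g]\equiv0$.

Choose smooth real functions $\alpha$ (odd) and $\beta,\gamma$ (even) on $[-1,1]$ with $\alpha^2+\beta^2+\gamma^2=1$, as follows. On $[0,\frac14]$ the point $(\alpha,\beta,\gamma)$ runs along the quarter circle from $(0,1,0)$ to $(1,0,0)$. On $[\frac14,\frac12]$ it runs along the quarter circle to $(0,0,1)$, where it stays. In particular $\beta\gamma=0$. Set
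$$T=\alpha(\Phi)+\operatorname{Re}(\beta(\Phi)\Sigma)+\gamma(\Phi)J.$$
The projection $1-\Sigma^2$ is supported in the block $n=0$, where $\beta(\Phi)$ has finite rank. Hence $T^2\equiv1$ and $[T,g]\equiv0$.

We claim that $[T]=x$. Deform $(\alpha,\beta,\gamma)$ to $(t,\sqrt{1-t^2},0)$ through continuous triples of norm one, keeping the parities and the conditions $\beta\gamma=0$ and $\beta(\pm1)=0$. This is an operator homotopy. Now pair the first copy of $\mathcal H$ in block $n+1$ with the second copy in block $n$. Up to a compact operator the result is
$$F\oplus\bigoplus_n\begin{pmatrix}F_n&\sqrt{1-F_n^2}\\\sqrt{1-F_n^2}&-F_n\end{pmatrix}.$$
Replacing $F_n$ by $tF_n$, $0\le t\le1$, deforms the second summand to a degenerate module. This proves the claim.

We now change the representation. Let $0\le f\le1$ be smooth and even, equal to one on $[-\frac12,\frac12]$ and supported in $[-\frac34,\frac34]$. By (3), $a_n=f(F_n)$ has moderate rank and is a density. The operator $K=T-J$ satisfies $f(\Phi)K\equiv K$.

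Apply Proposition 5 to $a_n$, separately on the two graded parts in the even case. Replace each resulting $\sigma_n$ by the subrepresentation generated by the range of $v_n$. Put
$$\mathcal H'=\bigoplus_n(\mathcal H_{\sigma_n}\oplus\mathcal H_{\sigma_n}),\qquad V=\bigoplus_n(v_n\oplus v_n),\qquad T'=J+VKV^*,$$
where $J$ also denotes the flip on $\mathcal H'$. We have $JV=VJ$, $gV\equiv Vg$ and $V^*VK\equiv K$. Therefore
$$[T',g]\equiv0,\qquad T'^2\equiv1+V(JK+KJ+K^2)V^*\equiv1.$$
The operators $V_t=(V\cos t,\ \sin t):\widehat{\mathcal H}\to\mathcal H'\oplus\widehat{\mathcal H}$ satisfy the same three relations as $V$. So $J+V_tKV_t^*$ is an operator homotopy from $T'\oplus J$ to $J\oplus T$. Since $J$ is degenerate, $[T']=x$.

The blocks of $[T',g]$ are $O(n^{-\varepsilon})$ for some $\varepsilon\in(0,1]$ independent of $g$. Let $\Delta$ be the direct sum of the operators of Lemma 6(ii), acting on both copies. Let $\lambda$ be multiplication by $(1+n)^\varepsilon$, and put $\Theta=\lambda+\Delta$.

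The operators $[T',g]\lambda$ and $[\lambda,T']$ are bounded. The operator $\Delta$ commutes with $J$, and $\Delta V$ and $[\Delta,g]$ are bounded. It follows that $[T',g]\Delta$ and $[\Delta,T']$ are bounded. Finally, $\Theta$ has at most $\sum_{n\le t^{1/\varepsilon}}C(n+t)^C=O(t^{C'})$ eigenvalues below $t$. Proposition 3 now gives the theorem. $\square$

The proof of Proposition 5 uses a quantitative form of Fell's absorption argument. Let $N$ be a subgroup of a group $\Gamma$ satisfying (2). Let $\rho$ represent $\Gamma$, let $\sigma$ represent $N$, and let $v:\mathcal H_\rho\to\mathcal H_\sigma$ be bounded. The induced representation $\tilde\sigma$ acts on $\ell^2(\Gamma/N)\otimes\mathcal H_\sigma$ by $\delta_h\otimes\eta\mapsto\delta_{gh}\otimes\sigma(\kappa(g,h))\eta$.

Let $\nu$ be the image of $\nu_R$ in $\Gamma/N$, and define
$$\tilde v\xi=\sum_h\nu(h)^{1/2}\,\delta_h\otimes v\rho(\tau(h))^{-1}\xi.$$
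Then $\tilde v^*\tilde v=\sum_h\nu(h)\rho(\tau(h))v^*v\rho(\tau(h))^{-1}$, and
$$\|\tilde\sigma(g)\tilde v-\tilde v\rho(g)\|\le\|v\|\,\|g\nu-\nu\|_1^{1/2}+\max_{h\in\operatorname{supp}\nu}\|\sigma(\kappa(g,h))v-v\rho(\kappa(g,h))\|.\tag{4}$$
We always take $R=\lceil n^\varepsilon\rceil$ with $\varepsilon$ sufficiently small.

Suppose that there are $O(t^d)$ cosets with $|\tau(h)|\le t$. Then the closing property passes from $N$, with the restricted length, to $\Gamma$. Indeed, if $v$ solves the problem for $N$, then $\tilde v^*\tilde v\approx a$, and $\tilde v$ is almost equivariant by (4). It is tame for the operator $(1+|\tau(h)|)^{d+2}\otimes\Lambda$.

*Proof of Proposition 5 in cases (b) and (c).* It suffices to treat the abelian group $N$. The operator $\xi=(a-1/n)_+^{1/2}$ is almost equivariant, since the square root is Hölder continuous in norm. Its range projection $P$ has moderate rank.

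Let $g_0=1,g_1,\dots,g_m$ list the elements $\kappa(s,h)$ for which the weight of the generator $s$ and the length $|\tau(h)|$ are at most $n^\varepsilon$. Then $m$ is moderate, and every $g\in N$ with $|g|\le n^\varepsilon$ is a product of at most $n^\varepsilon$ of the $g_i$.

By the spectral theorem, the tuple $(P\rho(g_i)P)_i/\operatorname{rank}P$ lies in the convex hull of the compact set of tuples $(\chi(g_i)|y\rangle\langle y|)_i$. Here $y\in P\mathcal H_\rho$ is a unit vector and $\chi$ is a character of $N$. In case (c) we use only evaluations at points of $X$. Carathéodory's theorem gives
$$P\rho(g_i)P=\sum_j\chi_j(g_i)|y_j\rangle\langle y_j|\qquad(0\le i\le m)$$
with moderately many terms, where the weights have been absorbed into the $y_j$.

Put $\sigma=\bigoplus_j\chi_j$ and $v\eta=(\langle y_j,\xi\eta\rangle)_j$. Then $v^*\sigma(g_i)v=\xi\rho(g_i)\xi$. This gives $v^*v=\xi^2\approx a$ and
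$$\|\sigma(g_i)v-v\rho(g_i)\|=\|[\rho(g_i),\xi]\|.$$
So $v$ is almost equivariant if $\varepsilon$ is small enough, and it is tame with $\Lambda=1$. In case (c) the induced representation is a representation of $C(X)\rtimes Q$. $\square$

For case (a) we consider a lattice $N$ in a simply connected nilpotent Lie group $U$, with Lie algebra $\mathfrak u$. It comes with an integer-valued length function satisfying (2) and a connected normal subgroup $E=\exp\mathfrak e$ of $U$. We call these data *admissible* if the following hold.

- (N1) $NE$ is dense in $U$, and $\mathfrak e$ is spanned by vectors with algebraic coordinates for the rational structure defined by $N$.
- (N2) For $g\in N$, $\|\log g\|\le e^{C(1+|g|)}$ and $\|\log g\bmod\mathfrak e\|\le C(1+|g|)^C$.
- (N3) If $B\subset U$ is compact, $e\in E$ and $g\in N\cap BeB$, then $|g|\le C_B\log(2+\|\log e\|)$.

We show that a virtually polycyclic $\Gamma$ contains an admissible $N$ such that $\Gamma/N$ has polynomial growth.

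A subgroup $\Gamma_0$ of finite index is a cocompact lattice in a simply connected solvable group $G$, and it meets the nilradical $U_0$ in a lattice [15, Chapters III, IV]. A simply connected solvable group has polynomial growth exactly when all eigenvalues of $\operatorname{Ad}$ have modulus one [8]. The exponential radical $E\subset U_0$ is the smallest connected normal subgroup for which $G/E$ has polynomial growth. Its elements have length $O(\log(2+\|\log e\|))$ in $G$ [13].

Let $U\subset U_0$ be the identity component of $\overline{\Gamma_0E}$, and put $N=\Gamma_0\cap U$. Then $N$ is a lattice in $U$, $NE$ is dense in $U$, and (N3) holds. The group $\Gamma_0/N$ is a quotient of a closed subgroup of $G/E$, so it has polynomial growth.

For $g\in G$, let $V_g\subset\mathfrak u_0$ be the real spectral subspace of $\operatorname{Ad}g$ for the eigenvalues of modulus different from one. We claim that
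$$\mathfrak e\text{ is the ideal of }\mathfrak u_0\text{ generated by the }V_g,\quad g\in\Gamma_0.\tag{5}$$
This ideal $\mathfrak e'$ is $\Gamma_0$-invariant and lies in $\mathfrak e$. A $G$-conjugate $g'$ of $g\in\Gamma_0$ belongs to $gU_0$, so it has the same eigenvalues as $g$ on $\mathfrak u_0/\mathfrak e'$. Hence $V_{g'}\subset\mathfrak e'$, and $\mathfrak e'$ is $G$-invariant. The moduli of the weights of $G$ on $\mathfrak u_0/\mathfrak e'$ are trivial on $\Gamma_0$, hence on $G$. This proves (5). Since $\Gamma_0$ acts on $\mathfrak u_0$ by rational matrices, (N1) follows.

For (N2), write $G=U_0H$ with $H$ a Cartan subgroup. An element of $U_0$ of length $L$ is a product of two factors. The first is a product of $O(L)$ conjugates of bounded elements of $U_0$ by elements of length $O(L)$. The second lies in $H\cap U_0$ and has length $O(L)$ in the nilpotent group $H$. On elements of length $L$, $\operatorname{Ad}$ has norm at most $e^{CL}$. Modulo $\mathfrak e$ its norm is at most $CL^C$, since it is triangular over $\mathbb C$ with diagonal of modulus one. The Campbell–Hausdorff formula gives (N2).

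It remains to prove the closing property for admissible $N$, by induction on $\dim U$. Choose a central $z\neq1$ which generates $N\cap\exp(\mathbb R\log z)$. Put $N_1=N/\langle z\rangle$ and $U_1=U/\exp(\mathbb R\log z)$, and let $E_1=\exp\mathfrak e_1$ be the image of $E$. With the quotient length these data are admissible: use shortest lifts for (N2), and a linear section $\mathfrak e_1\to\mathfrak e$ for (N3).

Let $\omega\in H^2(N_1;\mathbb Z)$ be the class of the extension. A representation of $N$ with $z\mapsto e^{2\pi i\theta}$ is a projective representation of $N_1$ with multiplier $e^{2\pi i\theta\omega}$.

**7. Lemma.** *(i) Suppose that $\|\rho(z)-e^{2\pi i\theta}\|$ is small, and very small if $z\in E$. Then there is an almost equivariant isometry from $\rho$ into a representation with $z\mapsto e^{2\pi i\theta}$.*

*(ii) For $\ell\in H^2(N_1;\mathbb Z)$ and $k\ge1$, there is a projective representation with multiplier $e^{2\pi i\ell/k}$ and dimension at most $Ck^C$.*

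*Proof.* (i) Apply (4) to $\langle z\rangle\subset N$, with $v=1$ and $\sigma(z)=e^{2\pi i\theta}$. For $|g|\le n^\varepsilon$, the elements $\kappa(g,h)=z^j$ have length $O(n^{C\varepsilon})$. By (N2), $\log|j|=O(n^{C\varepsilon})$, and $|j|=O(n^{C\varepsilon})$ if $z\notin E$. So the last term of (4) is small when $\varepsilon$ is small enough.

(ii) Generators of $H^2(N_1;\mathbb Z)$ define a central extension of $N_1$ by some $\mathbb Z^d$. It is finitely generated, torsion-free and nilpotent, so it embeds in a group of integral unitriangular matrices. Taking logarithms shows that, for a fixed $k_0$, the congruence subgroup of level $k_0k$ meets $\mathbb Z^d$ inside $k\mathbb Z^d$. The character of $\mathbb Z^d$ defined by $\ell/k$ therefore descends to the image of $\mathbb Z^d$ in the congruence quotient. Induce it to that quotient, whose order is at most $Ck^C$. $\square$

The next lemma is related to the determinant obstruction for almost representations [11].

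**8. Lemma.** *Let $z\in E$ and $\rho(z)=e^{2\pi i\theta}$ with $\theta\in[0,1]$. Let $a$ be a density and let $1/\delta$ be moderate. Suppose that $\|a\|\ge\delta$, and that $\|[a,\rho(g)]\|\le\delta/2$ for $|g|\le n^c$.*

*Then there is $\theta'$, with $\theta-\theta'$ very small, such that some representation with $z\mapsto e^{2\pi i\theta'}$ has a tame unit vector.*

*Proof.* Put $M=N_1\backslash U_1$.

*Step 1. A $1$-Lipschitz function $f$ on $M$ which is $\eta$-Lipschitz along the $E_1$-orbits has oscillation $O(\eta^c)$.*

Let $\mathfrak z$ be the last nonzero term of the lower central series of $\mathfrak u_1$. Then $\mathfrak e_1\cap\mathfrak z$ lies in no proper rational subspace $\mathfrak v$ of $\mathfrak z$. If $\mathfrak u_1$ is abelian, this is the density in (N1). Otherwise let $\mathfrak z'$ be the preceding term. The subspace $\{X:[X,\mathfrak z']\subset\mathfrak v\}$ is rational and contains $\mathfrak e_1+[\mathfrak u_1,\mathfrak u_1]$. By density it is all of $\mathfrak u_1$, so $\mathfrak v=\mathfrak z$.

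Liouville's inequality says that a fixed linear form with algebraic coefficients is either zero or at least $c\|m\|^{-C}$ in modulus at an integer point $m$. Hence every nontrivial character $m$ of the central torus defined by $\mathfrak z$ has norm at least $c\|m\|^{-C}$ on $\mathfrak e_1\cap\mathfrak z$. The corresponding Fourier coefficient of $f$ on a torus orbit is thus $O(\eta\|m\|^C)$. Fejér means of degree $\eta^{-c}$ show that $f$ is within $O(\eta^{c'})$ of its average over the torus. This average satisfies the same hypotheses on a nilmanifold of smaller dimension, and induction finishes the step.

*Step 2. Construction of a vector bundle.*

Choose $0\le\varphi\in C_c^\infty(U_1)$ with $\sum_{g\in N_1}\varphi(g^{-1}u)=1$. Take exponential coordinates on $E_1$ adapted to its lower central series. Let $\varrho_R$ be the probability density obtained from a fixed smooth bump by dilating the coordinates of weight $w$ by $R^w$. Define probability measures on $N_1$ by
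$$m_u(g)=\int_{E_1}\varphi(g^{-1}ue)\varrho_R(e)\,de,\qquad u\in U_1.$$
For a fixed left-invariant vector field $X$ we have
$$\|Xm_u\|_1\le C,\qquad\text{and}\quad\|Xm_u\|_1\le CR^{-w}\ \text{ if }X\in\mathfrak e_1\text{ has weight }w.\tag{6}$$
For the second bound, move the derivative onto $\varrho_R$. For the first, write $u\exp(tX)e=ue'\exp(tX)$. The conjugation $e\mapsto e'$ preserves Haar measure and the lower central series, so its generator applied to $\varrho_R$ is bounded in $L^1$.

Take $R=\exp(n^{c/2})$, with $c$ from the hypothesis. Since $\operatorname{Ad}\rho$ factors through $N_1$, we can define the equivariant family
$$a_u=\sum_gm_u(g)\rho(g)a\rho(g)^{-1}.$$
By (N3), $\|a_1-a\|\le\delta/2$, so $\|a_1\|\ge\delta/2$. At most $4\operatorname{Tr}a/\delta$ eigenvalues of $a_1$ exceed $\delta/4$. Its spectrum therefore has a gap in $[\delta/4,\delta/2]$ whose inverse length is moderate.

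Each eigenvalue of $a_u$, in decreasing order, is a function on $M$. By (6) and Step 1 its oscillation is very small. So the middle half of the gap persists for all $u$. The spectral projection $P_u$ above the gap has constant moderate rank $k\ge1$. Its derivatives $XP_u$ are moderate, and they are very small for $X\in\mathfrak e_1$.

*Step 3. Integrality.*

The line bundle $\det P$ on $U_1$ is $N$-equivariant, and $z$ acts on it by $e^{2\pi ik\theta}$. Its Chern form $\Omega=\frac i{2\pi}\operatorname{Tr}(P\,dP\,dP)$ descends to $M$. Tensor $\det P$ with the line bundle associated to $U\to U_1$ and the character $z^t\mapsto e^{-2\pi ik\theta t}$. The product descends to $M$. Hence, for a suitable sign,
$$\ell=k\theta\omega\pm[\Omega]\in H^2(M;\mathbb R)$$
is an integral class. It has moderate norm.

By Nomizu's theorem [15, Chapter VII], $H^2(M;\mathbb R)=H^2(\mathfrak u_1)$, compatibly with the rational structures. Let $W$ be the image of $H^2(\mathfrak u_1/\mathfrak e_1)$. Averaging the coefficients of $\Omega$ over $M$ gives a closed invariant form in the same class. Its contractions with $\mathfrak e_1$ are very small. So $[\Omega]$ is at very small distance from $W$, and $\ell$ is at very small distance from $W+\mathbb R\omega$.

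The latter subspace is defined over the algebraic numbers. By Liouville's inequality it contains $\ell$ for large $n$. If $\omega\notin W$, we obtain
$$\theta'\omega=\ell/k+\phi,\qquad\phi\in W\text{ moderate},\qquad\theta-\theta'\text{ very small}.$$
If $\omega\in W$, the same formula holds with $\theta'=\theta$, $\phi=\theta\omega$ and $\ell$ replaced by $0$.

By the Campbell–Hausdorff formula, $\phi$ comes from a polynomial $2$-cocycle on $U_1/E_1$ with moderate coefficients. Consider the corresponding twisted regular representation on $L^2(U_1/E_1)$. By (N2), it moves a fixed smooth bump to functions whose support and derivatives are polynomially bounded in $n+|g|$. The bump is therefore tame, with $\Lambda$ a fixed high power of the harmonic oscillator. Tensoring with the representation of Lemma 7(ii) proves the lemma. $\square$

*Proof of Proposition 5 in case (a).* If $N$ is trivial, take $v=(a-1/n)_+^{1/2}$ as a map onto its range. For the inductive step, let $a$ be a density with $\|[a,\rho(g)]\|\le Cn^{-c}$ for $|g|\le n^c$.

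If $z\notin E$, put $L=\lceil n^{c/3}\rceil$. If $z\in E$, put $L=\lceil\exp(n^{c/2})\rceil$ and replace $a$ by the average of its conjugates by $z^j$, $0\le j<L^3$. By (N3) this changes $a$ by a small amount. In both cases $\|[a,\rho(z)]\|\le CL^{-3}$.

Cover $\mathbb R/\mathbb Z$ by the $L$ open arcs of length $2/L$ centred at $\theta_b=b/L$. Take subordinate functions $\chi_b$, obtained by rescaling a fixed smooth function, with $\sum_b\chi_b^2=1$. We regard them as functions of $\rho(z)$, so they commute with $\rho$. Fourier expansion gives $\|[\chi_b,a]\|\le CL^{-2}$.

Let $\rho_b$ be the spectral subrepresentation for the $b$-th arc, and let $a_b$ be the compression of $a$ to it. Then
$$a\approx\sum_b\chi_ba_b\chi_b,\qquad\sum_b\operatorname{Tr}a_b\le2\operatorname{Tr}a.\tag{7}$$
Also $\|\sum_b\chi_bx_b\chi_b\|\le\max_b\|x_b\|$ for any operators $x_b$. Lemma 7(i) gives almost equivariant isometries $\iota_b$ from $\rho_b$ into representations $\rho_b'$ with $z\mapsto e^{2\pi i\theta_b}$.

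We next arrange that there are moderately many indices $b$, and that each has a representation $\sigma_b$ with $z\mapsto e^{2\pi i\theta_b}$ and a tame unit vector $y_b$. If $z\notin E$, this follows from Lemma 7(ii).

If $z\in E$, take $\delta=n^{-c'}$ and discard the indices with $\|a_b\|<\delta$. Then (7) still holds, and at most $2\operatorname{Tr}a/\delta$ indices remain. For $c'$ small enough, Lemma 8 applies to each remaining $\iota_ba_b\iota_b^*$. Replace $\theta_b$ by the resulting $\theta_b'$, and choose $\rho_b'$ and $\iota_b$ afresh by Lemma 7(i).

Identify $\overline{\mathcal H}_{\sigma_b}\otimes\mathcal H_{\sigma_b}$ with the Hilbert–Schmidt operators, and put
$$\zeta_b=\Big(\sum_h\nu_n(h)\,|\sigma_b(h)y_b\rangle\langle\sigma_b(h)y_b|\Big)^{1/2}.$$
This unit vector is almost invariant, by (2) and the Powers–Størmer inequality. If $\Lambda_b$ is the operator for which $y_b$ is tame, then
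$$\|(1\otimes\Lambda_b\sigma_b(g))\zeta_b\|^2=\sum_h\nu_n(h)\|\Lambda_b\sigma_b(gh)y_b\|^2\le C(n+|g|)^C.\tag{8}$$
Apply Lemma 6(i) to $y_b$, with $R$ a high power of $n$. We get a density $Y_b$ such that $(1-Y_b)\sigma_b(h)y_b$ is small for $h\in\operatorname{supp}\nu_n$. Hence $\langle\zeta_b,(\overline Y_b\otimes1)\zeta_b\rangle\approx1$.

The representation $\bigoplus_b\rho_b'\otimes\overline\sigma_b$ is trivial on $z$, and $\bigoplus_b\iota_ba_b\iota_b^*\otimes\overline Y_b$ is a density for $N_1$. The inductive hypothesis gives $\sigma'$, $v'$ and $\Lambda'$. Let $v_b'$ be the restriction of $v'$ to the $b$-th summand. Define
$$\sigma=\bigoplus_b\sigma'\otimes\sigma_b,\qquad v\xi=\big((v_b'\otimes1)(\iota_b\chi_b\xi\otimes\zeta_b)\big)_b.$$
The operator $v$ is almost equivariant, as a composition of such operators. It satisfies $v^*v\approx\sum_b\chi_ba_b\chi_b\approx a$. By (8) it is tame for $\bigoplus_b\Lambda'\otimes\Lambda_b$. This completes the proofs of Proposition 5 and Theorem 1. $\square$

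We turn to Theorem 2. Here $\Gamma$ is torsion-free, so the simplex of finitely supported probability measures $m$ on $\Gamma$ is a model for $E\Gamma$. The equivariant Fredholm family $F_m=\sum_gm(g)F_g$ defines a natural map
$$\operatorname{ind}:K^*(C^*(\Gamma))\to K^*(B\Gamma).$$
By Kasparov [10, §5], this map is an isomorphism for lattices in simply connected solvable Lie groups.

Let $d(L)$ be the largest number of singular values of $F_g-F$ exceeding $1/8$, for $|g|\le L$. The following bound is in the spirit of [3].

**9. Lemma.** *For $k\ge1$, the degree $k$ component of $\operatorname{ch}\operatorname{ind}[F]$ is represented by a homogeneous cocycle $\psi$ such that*
$$|\psi(g_0,\dots,g_k)|\le C\big(1+d(\max_i|g_0^{-1}g_i|)\big).$$

*Proof.* Write $d$ for the value on the right. On the simplex spanned by the $g_i$, the difference $F_m-F_{g_0}$ is an operator of rank at most $kd$ plus one of norm at most $1/8$. So the spectral projection of $F_m$ for $[-\frac34,\frac34]$ has rank at most $kd+\dim\ker F$.

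Use the functions $\alpha,\beta,\gamma$ chosen earlier. In the odd case the index is given, up to sign, by the unitary $u=(\gamma-\beta+i\alpha)(F_m)$. In the even case, with grading $\epsilon$, it is given up to sign by the projection
$$P=\tfrac12\big(1+\alpha(F_m)+(\gamma-\beta)(F_m)\epsilon\big)$$
relative to the constant projection $\frac12(1+\epsilon)$.

Both $u-1$ and $P-\frac12(1+\epsilon)$ have rank $O(1+d)$. Their derivatives have bounded norm and rank $O(1+d)$. The Chern–Weil forms for the flat connection are constant multiples of $\operatorname{Tr}(u^{-1}du)^k$ and $\operatorname{Tr}(P(dP)^k)$. Integrating them over simplices gives $\psi$. $\square$

*Proof of Theorem 2.* The eigenvalues of $\operatorname{Ad}g$ are positive, so $E$ is the exponential radical. For $g\in\Gamma$, the space $V_g$ is the range of a high power of $\operatorname{Ad}g-1$ on $\mathfrak u_0$, which is rational. By (5), $N=\Gamma\cap E$ is a lattice in $E$. Hence $Q$ is a lattice in $G/E$.

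*The nilpotent case: existence.* Suppose that $G$ is nilpotent. We use a boundary extension, as [5] does for hyperbolic groups.

Take exponential coordinates adapted to the lower central series, with weights $w_i$, so that $r=\sum w_i$. Consider a function which is smooth off the origin and homogeneous of degree $j$ under the weighted dilations. A bounded left or right translation changes it by $O(|u|^{j-1})$ as $u\to\infty$. Adding the sphere $Z$ of dilation rays therefore compactifies $G$ to a ball $\overline G$, and both translation actions fix $Z$ pointwise. The right action gives
$$0\to C_0(G)\rtimes\Gamma\to C(\overline G)\rtimes\Gamma\to C(Z)\otimes C^*(\Gamma)\to0.$$

By repeated use of the Pimsner–Voiculescu sequence, the inclusion of $C^*(\Gamma)$ in the middle algebra is an isomorphism in K-theory. Its inverse is evaluation at a point of $Z$, which kills the ideal. So the boundary map $\partial$ is onto $K_*(C_0(G)\rtimes\Gamma)=K^*(B\Gamma)$.

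For $u\in G$, represent the middle algebra on $\ell^2(\Gamma)$ by right translations and by the multiplication operators $g\mapsto f(u^{-1}g)$. This identifies the ideal with the compact endomorphisms of the flat bundle $G\times_\Gamma\ell^2(\Gamma)$. Modulo compact operators, the representation is independent of $u$ and commutes with left translations.

Let $y$ be an invertible, or self-adjoint invertible, matrix over $C(Z)\otimes C^*(\Gamma)$. A lift of $y$ at $u=1$ defines an even, respectively odd, cycle $T$ on a finite multiple of the left regular representation. By the preceding paragraph, $\operatorname{ind}[T]=\pm\partial[y]$. Thus every class is obtained in this way.

We may take the entries of $y$ in the algebraic tensor product $C^\infty(Z)\odot\mathbb C\Gamma$, and lift functions homogeneously with degree zero. Let $\Theta$ be multiplication by one plus a smooth homogeneous norm. Then Proposition 3 applies, and $\mu_j(\Theta^{-1})=O(j^{-1/r})$.

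*The nilpotent case: sharpness.* Let $r>1$ and let $F$ be $r$-summable. For each generator $s$, split $F_s-F$ into an operator of finite rank and one of $\mathcal L^r$-norm at most $\eta$. This gives $d(L)\le C_\eta L+(8\eta L)^r$, so $d(L)=o(L^r)$.

Use the measures $m_u$ of (6) with $E_1=U_1=G$. Their supports have diameter $O(R)$. For $k=\dim G$, the form
$$\sum\psi(g_0,\dots,g_k)\,m_u(g_0)\,dm_u(g_1)\wedge\dots\wedge dm_u(g_k)$$
represents a fixed nonzero multiple of $[\psi]$ on $\Gamma\backslash G$. By (6) and Lemma 9 it is $O((1+d(CR))R^{-r})$, which tends to zero. So no class with nonzero top-degree Chern character has an $r$-summable module.

*The general case.* Suppose that (ii) fails. After replacing $x$ by a multiple, we have a representative with $\mu_j([F,s])=o(1/\log j)$ for all generators $s$. Then $F_s-F$ is within $1/(8L)$ of an operator of rank $e^{o(L)}$. Hence $d(L)=e^{o(L)}$.

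We apply Gromov's diffusion of chains [7]. Let $y$ be a real $k$-cycle of $\Gamma$, $k\ge1$, whose image in $H_k(Q;\mathbb R)$ vanishes. Subtracting a boundary, we may assume that its image is zero as a chain. Then $y$ is a finite combination of differences
$$(g_0,\dots,g_k)-(g_0e_0,\dots,g_ke_k),\qquad e_i\in N.$$

Let $\nu_R$ be measures satisfying (2) for a word length of $N$ itself. Their supports have length $O(\log R)$ in $\Gamma$. The map
$$(g_0,\dots,g_k)\mapsto g_0\nu_R\otimes\dots\otimes g_k\nu_R$$
is an equivariant chain map preserving the augmentation, so it induces the identity on homology. It sends $y$ to a cycle of $\ell^1$-norm $O(1/R)$ whose simplices have diameter $O(\log R)$. By Lemma 9, $|\langle\psi,y\rangle|\le R^{-1+o(1)}$, and so $\langle\psi,y\rangle=0$.

Thus $\operatorname{ch}\operatorname{ind}x$ comes from $H^*(Q;\mathbb R)$, and hence from $H^*(Q;\mathbb Q)$. A nonzero multiple of $x$ is therefore pulled back from $Q$, and the nilpotent case gives (i). Conversely, (i) excludes (ii) by [16, Proposition 1].

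If $E\neq1$, a class with nonzero Chern character in degree $\dim G$ has no multiple coming from $Q$. Such a class satisfies (ii). $\square$

**10. Remark.** The cohomological phenomenon behind Theorem 2(ii) is known for the groups $\mathbb Z^2\rtimes\mathbb Z$ of exponential growth. They have classes with no polynomially bounded cocycle; see [9].

**11. Remark.** Theorem 1 cannot be reduced to quotients of polynomial growth. For $(\mathbb Z/2)\wr\mathbb Z$, compare the two representations on $\ell^2(\mathbb Z)$ given by one lit lamp and by none. They form an even module with finite rank commutators. If $p_j$ is the projection for the $j$-th lamp being lit, its index is $1$ on $p_0$ and $0$ on $p_0p_j$ for all $j\ne0$. In a quotient of polynomial growth, $p_j=p_0$ for some $j\ne0$. So no nonzero multiple of this class comes from such a quotient.

**12. Remark.** We have not tried to optimize $q$ in Theorem 1. We do not know whether that theorem holds for all finitely generated solvable groups. The proof applies to any finitely generated group which satisfies (2) and has the closing property.

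**Bibliographical references**

[1] A. Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness. *Ergod. Th. & Dynam. Sys.* **9** (1989), 207–220.

[2] A. Connes. *Noncommutative Geometry*. Academic Press, 1994.

[3] A. Connes, M. Gromov, and H. Moscovici. Group cohomology with Lipschitz control and higher signatures. *Geom. Funct. Anal.* **3** (1993), 1–78.

[4] R. J. Deeley, M. Goffeng, and L. Lorenzo. Finite-summability in the noncommutative geometry of crossed products. arXiv:2611.19583.

[5] H. Emerson and B. Nica. K-homological finiteness and hyperbolic groups. *J. reine angew. Math.* **745** (2018), 189–229.

[6] M. Goffeng and B. Mesland. Spectral triples and finite summability on Cuntz–Krieger algebras. *Doc. Math.* **20** (2015), 89–170.

[7] M. Gromov. Volume and bounded cohomology. *Publ. Math. IHÉS* **56** (1982), 5–99.

[8] Y. Guivarc'h. Croissance polynomiale et périodes des fonctions harmoniques. *Bull. Soc. Math. France* **101** (1973), 333–379.

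[9] R. Ji, C. Ogle, and B. Ramsey. B-bounded cohomology and applications. arXiv:1004.4677.

[10] G. G. Kasparov. Equivariant KK-theory and the Novikov conjecture. *Invent. Math.* **91** (1988), 147–201.

[11] D. Kazhdan. On ε-representations. *Israel J. Math.* **43** (1982), 315–323.

[12] V. M. Manuilov and A. S. Mishchenko. Relations between asymptotic and Fredholm representations. arXiv:funct-an/9707005.

[13] D. V. Osin. Exponential radicals of solvable Lie groups. *J. Algebra* **248** (2002), 790–805.

[14] M. Puschnigg. Finitely summable Fredholm modules over higher rank groups and lattices. *J. K-Theory* **8** (2011), 223–239.

[15] M. S. Raghunathan. *Discrete Subgroups of Lie Groups*. Springer, 1972.

[16] E. Schrohe, M. Walze, and J.-M. Warzecha. Construction de triplets spectraux à partir de modules de Fredholm. *C. R. Acad. Sci. Paris* **326**, série I (1998), 1195–1199.

[17] R. Tessera. Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces. *Comment. Math. Helv.* **86** (2011), 499–535.

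[18] D. Voiculescu. On the existence of quasicentral approximate units relative to normed ideals. Part I. *J. Funct. Anal.* **91** (1990), 1–36.
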